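\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D_j}
\newcommand{\dist}{\mathsf d}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}{\operatorname{av}}
\allowdisplaybreaks[2]

\begin{document}
\title[General kernels in tissue growth]{Local limits of tissue growth models with general interaction kernels and nonlinear pressure}
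\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study a multispecies tissue-growth system whose velocity potential is the convolution of a power-law pressure with a concentrating kernel. Convergence to Darcy's law is known for the Brinkman kernel, and Lai and Lu \cite{LL} asked about other kernels. We prove it, together with the continuous-phenotype limit, for every Schwartz kernel with positive Fourier transform, such as the Gaussian. The result holds in all dimensions, allows vacuum, and needs no monotonicity of the growth rates. It fails if the Fourier transform takes a negative value. The proof shows that the system cannot create oscillations below the interaction length. Its main tool is a quantitative backward uniqueness estimate for trajectories of a porous medium equation with a measure sink. We then add the stiff-pressure limit. For nonincreasing growth rates, the triple limit holds for every kernel whose symbol is comparable to Brinkman's. For smooth kernels and bounded growth rates it can fail, whatever the relative speed of the parameters.
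\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
In mechanical models of living tissue, cells divide at a pressure-dependent rate and move away from compressed regions \cite{PQV,PV}. Under Darcy's law their velocity is $-\nabla p$. If they sense the pressure over a distance $\eps$, it is $-\nabla K_\eps*p$ for some kernel $K$. Since $K$ is rarely known, one wants the limit $\eps\to0$ to be independent of its shape.

Brinkman's law is the case $\widehat K(\xi)=(1+|\xi|^2)^{-1}$. Its limit was obtained by David, D\k{e}biec, Mandal, and Schmidtchen \cite{DDMS} for linear pressure, and by Elbar and Skrzeczkowski \cite{ES} for power laws; see also \cite{HJ}. David, Jacobs, and Kim \cite{DJK} combined it with the stiff-pressure limit, and D\k{e}biec, Mandal, and Schmidtchen \cite{DMS} with the continuous-phenotype limit. Lai and Lu \cite{LL} took the three limits at once, and listed general kernels and merely nonincreasing growth rates as open problems. These proofs rest on the identity $p=W-\eps^2\Delta W$ for the potential $W=K_\eps*p$, which gives a maximum principle and transfers compactness from $W$ to $p$.

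General kernels have been treated when the transport is a Wasserstein gradient flow. This covers linear pressure \cite{LMG,BE,DHPP}, and nonlinear models in which the density is also mollified inside the pressure law \cite{CEW,CJT}. To our knowledge, the limit was open even for the single equation
\begin{equation}\label{scalar}
 \partial_t\rho=\diver(\rho\nabla K_\eps*\rho^\gamma),\qquad \gamma>1,
\end{equation}
with Gaussian $K$ and bounded, compactly supported data. For the limiting multispecies systems we refer to \cite{GPS,David,Jacobs}.

\subsection{Model and simultaneous sequence}
Let $d\ge1$, $Q_T=\R^d\times(0,T)$ and $I=(0,1)$. We write $g_r=r^{-d}g(\cdot/r)$ for the dilates of a kernel and $\widehat g(\xi)=\int e^{-\mathrm ix\cdot\xi}g\dd x$. Consider parameters
\begin{equation}\label{seq}
 N_j\to\infty,\qquad \eps_j\to0,\qquad\text{and either}\quad k_j\equiv k>2\quad\text{or}\quad 3\le k_j\to\infty .
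\end{equation}
With $a_{j,i}=i/N_j$ for $1\le i\le N_j$, the system is
\begin{equation}\label{model}
\begin{gathered}
 \partial_tn_j^i=\diver(n_j^i\nabla W_j)+n_j^iG(p_j,a_{j,i}),\qquad W_j=K_{\eps_j}*p_j,\\
 \rho_j=\frac1{N_j}\sum_in_j^i,\qquad p_j=P_j(\rho_j),\qquad P_j(r)=\frac{k_j}{k_j-1}r^{k_j-1}.
\end{gathered}
\end{equation}
As in \cite{DMS,LL}, put $u_j(x,t,a)=n_j^i(x,t)$ for $(i-1)/N_j<a\le i/N_j$. The total density satisfies
\[
 \partial_t\rho_j=\diver(\rho_j\nabla W_j)+R_j,\qquad R_j=\frac1{N_j}\sum_in_j^iG(p_j,a_{j,i})=:\rho_jA_j .
\]

\subsection{Hypotheses and solution class}
\begin{assumption}\label{ass:G}
The function $G$ is $L$-Lipschitz on $[0,\infty)\times[0,1]$, and $G\le G_*$ for some $G_*>0$.
\end{assumption}

\begin{assumption}\label{ass:data}
The data are $n_j^{i,\rm in}(x)=n_{0,j}(x,a_{j,i})$. The profiles $n_{0,j}\ge0$ are uniformly bounded, uniformly Lipschitz in $a$, supported in a fixed compact set, and converge in $L^1(\R^d\times I)$ to $n_0$. The initial pressures $p_j^{\rm in}$ are uniformly bounded. We write $\rho^{\rm in}=\int_In_0\dd a$.
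\end{assumption}

\begin{definition}
A \emph{kernel} is a real even function $K\in L^1(\R^d)$ with $\int K=1$. It is \emph{smooth} if it lies in the Schwartz class, and of \emph{Brinkman type} if $C^{-1}\le(1+|\xi|^2)\widehat K(\xi)\le C$.

A \emph{solution} of \eqref{model} consists of nonnegative $n_j^i\in C([0,T];L^1(\R^d))\cap L^\infty(Q_T)$ which take the initial data and satisfy the equations in distributions.
\end{definition}

For a smooth kernel with $\widehat K\ge0$ there is exactly one solution; see Section \ref{sec:apriori}. Assumptions \ref{ass:G} and \ref{ass:data} are in force throughout. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be a smooth kernel with $\widehat K>0$, and let $k_j\equiv k>2$. Along a subsequence,
\[
 u_j\to n\ \text{ in }L^1(Q_T\times I),\qquad p_j\to p\ \text{ in }L^1(Q_T),\qquad W_j\to p\ \text{ in }L^2(0,T;H^1(\R^d)).
\]
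The limit pressure is bounded, and in the sense of distributions
\begin{equation}\label{darcy}
 \partial_tn=\diver(n\nabla p)+nG(p,a),\qquad p=\frac k{k-1}\Bigl(\int_In\dd a\Bigr)^{k-1},\qquad n|_{t=0}=n_0 .
\end{equation}
\end{theorem}

Up to a change of time scale, \eqref{scalar} is the case $G=0$ with data independent of $a$. Admissible kernels include Gaussians and the compactly supported kernels $\int_1^2(\varphi*\varphi)_r\dd r$, where $\varphi$ is a radial mollifier. The sign condition on $\widehat K$ is sharp except for the borderline case $\min\widehat K=0$.

\begin{proposition}\label{prop:unstable}
Let $K$ be a smooth kernel such that $\widehat K$ takes a negative value, and let $k_j\equiv k>2$, $G=0$. There are uniformly convergent data satisfying Assumption \ref{ass:data} such that no subsequence of solutions exists on $[0,T]$ with $\nabla W_j$ convergent in $L^2(Q_T)$.
\end{proposition}

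When $k_j\to\infty$, the expected limit is the Hele--Shaw system
\begin{equation}\label{HS}
\begin{gathered}
 \partial_tn=\diver(n\nabla p)+nG(p,a),\qquad n|_{t=0}=n_0,\\
 \rho:=\int_In\dd a\le1,\qquad p(1-\rho)=0 .
\end{gathered}
\end{equation}
A weak solution is a pair $0\le n\in L^1(Q_T\times I)$, $0\le p\in L^2(0,T;H^1(\R^d))$ satisfying \eqref{HS} in distributions. Here the shape of the kernel does matter.

\begin{theorem}\label{thm:stiff}
Take any sequence \eqref{seq} with $k_j\to\infty$.
\begin{enumerate}
\item[(i)] Let $K$ be of Brinkman type and let $G$ be nonincreasing in the pressure. Every family of solutions has a subsequence such that
\[
 u_j\rightharpoonup n\ \text{ in }L^1(Q_T\times I),\qquad p_j\to p\ \text{ in }L^2(Q_T),\qquad W_j\to p\ \text{ in }L^2(0,T;H^1(\R^d)),
\]
where $(n,p)$ is a weak solution of \eqref{HS}. It satisfies $\diver(p\nabla p)-|\nabla p|^2+p\int_InG(p,a)\dd a=0$.
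\item[(ii)] Let $K$ be smooth with $\widehat K\ge0$, and let $G$ be bounded with $G(0,\cdot)>0$. There is a profile $n_{0,j}\equiv n_0$ satisfying Assumption \ref{ass:data} for which no subsequence has $u_j\rightharpoonup n$ in $L^1(Q_T\times I)$ and $p_j\to p$ in distributions, with $(n,p)$ a weak solution of \eqref{HS}.
\end{enumerate}
\end{theorem}

For the Brinkman kernel, the hypotheses of \cite{LL} confine the pressure to a bounded interval, and the values of $G$ outside it play no role. So part (i) extends the theorem of \cite{LL}, and removes its strict monotonicity assumption.

\subsection{Idea of the proof}
Theorem \ref{thm:main} faces three obstacles which are absent for Brinkman's law.
\begin{enumerate}
\item There is no maximum principle, and the only Lebesgue bound available for $p_j$ is in $L^1$.
\item The dissipation does not control oscillations much finer than $\eps_j$. The weak limits may therefore satisfy $p>P(\rho)$, where $P$ is the pressure law.
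\item Fine oscillations of the phenotype composition produce oscillations of the pressure. Weak convergence of the species is thus not enough to close the system.
\end{enumerate}
We follow the oscillations in time, in the spirit of the theory of compressible fluids \cite{Lions}. Positivity of $\widehat K$ makes $\sigma=P^{-1}(p)\ge\rho$ a subsolution of a porous medium equation. Thus $\sigma$ solves that equation with a sink $\mu\ge0$, which is only a measure. Comparing the masses of $\sigma$ and $\rho$ bounds both $\sigma-\rho$ and $\mu$ by the time integral of the variance $v$ of the phenotype composition.

To close the argument we need a \emph{linear} bound for $v$ in terms of $\sigma-\rho$ and $\mu$. We first show that $\nabla W_j\to\nabla p$ in measure on $\{p>0\}$, so that the cells follow integral curves of $-\nabla p$ in the limit. This is a nonlocal analogue of the theorem of Boccardo and Murat \cite{BM}. Variance can then appear only through pressure oscillations, or when distinct curves merge. We prove that the mass of merging curves is at most a constant times the mass of $\mu$. Gronwall's inequality then removes all the defects together.

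The merging estimate uses the logarithmic functional of Crippa and De Lellis \cite{CDL}. The idea that an $L^1$ source costs only $o(|\log h|)$ in this functional is due to Bouchut and Crippa \cite{BC}. Jacobs \cite{Jacobs} constructed Lagrangian flows for the porous medium system by means of Aronson--B\'enilan estimates, which we do not have in the presence of $\mu$. We use instead an averaged endpoint bound on two derivatives of $\sigma^k$ in $L^1$. For Sobolev estimates with $L^1$ sources below this endpoint, see \cite{Gess,GST}.

\subsection{Future directions}
The example in Theorem \ref{thm:stiff}(ii) uses a discontinuous profile and a lower bound on $G$. We do not decide the triple limit for smooth kernels when the data are continuous, or when $G\to-\infty$ at high pressure, as for $G=1-p$. Kernels with $\min\widehat K=0$, and kernels whose regularity lies between our two classes, are also not treated.

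\subsection{Structure of the paper}
Section \ref{sec:apriori} contains the a-priori and commutator estimates. Section \ref{sec:ident} derives the equation for $\sigma$ and identifies the velocity. Section \ref{sec:merge} proves the merging estimate, and Section \ref{sec:close} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:stiff} is proved in Section \ref{sec:stiff}, and Proposition \ref{prop:unstable} in the appendix.

\section{A-priori estimates and commutators}\label{sec:apriori}
In Sections \ref{sec:apriori}--\ref{sec:close} we assume the hypotheses of Theorem \ref{thm:main} and write $\gamma=k-1>1$, $P=P_j$, $\eps=\eps_j$. Unless otherwise stated, $\iint$ and $\|\cdot\|_q$ refer to $Q_T$. Convolutions and gradients act in $x$. We fix an even mollifier $\varphi\ge0$ supported in the unit ball, and write $\langle z\rangle=(1+|z|^2)^{1/2}$.

\subsection{Characteristics and pressure dissipation}
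For fixed $j$ the velocity is smooth in $x$. Along a characteristic $\dot X=-\nabla W_j(X,t)$, with Jacobian $J(t)=\exp(-\int_0^t\Delta W_j(X(s),s)\dd s)$, we have
\begin{equation}\label{char}
 n_j^i(X(t),t)J(t)=n_j^{i,\rm in}(X(0))\exp\int_0^tG\bigl(p_j(X(s),s),a_{j,i}\bigr)\dd s .
\end{equation}
The same formula holds for $\rho_j$ with $A_j$ in place of $G$. Hence
\begin{equation}\label{peq}
 \partial_tp_j=\diver(p_j\nabla W_j)+(\gamma-1)p_j\Delta W_j+\gamma p_jA_j .
\end{equation}
Introduce the nonnegative quadratic form
\[
 \D(g)=-\int g\,\Delta K_\eps*g\dd x=(2\pi)^{-d}\int|\xi|^2\widehat K(\eps\xi)|\widehat g|^2\dd\xi .
\]
Integrating \eqref{peq} gives
\begin{equation}\label{energy}
 \int p_j(t)\dd x+(\gamma-1)\int_0^t\D(p_j)\dd s=\int p_j^{\rm in}\dd x+\gamma\iint_{Q_t}p_jA_j .
\end{equation}
As functions of the starting point, $X-X(0)$, $DX$ and $n_j^i\circ X$ solve an ordinary differential equation in $L^\infty$ with locally Lipschitz right-hand side. Its solution continues as long as $\int p_j\dd x$ stays bounded, since this quantity controls all derivatives of $W_j$. By \eqref{energy}, the solution is therefore unique and global whenever $\widehat K\ge0$.

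\begin{proposition}[A-priori estimates]\label{prop:apriori}
Uniformly in $j$,
\begin{gather}
 \sup_t\int(\rho_j+p_j)\dd x+\int_0^T\D(p_j)\dd t+\iint p_j|A_j|\le C,\label{b1}\\
 \|W_j\|_1+\|W_j\|_{2+2/d}\le C,\qquad \eps^m\|D^m\nabla W_j\|_2\le C_m\quad(m\ge0).\label{b2}
\end{gather}
If $\widehat\eta\in C_c^\infty$ and $\int\eta=1$, then
\begin{equation}\label{b3}
 \|\nabla\eta_\eps*p_j\|_2+\eps^{-1}\|\eta_\eps*p_j-W_j\|_2\le C_\eta .
\end{equation}
\end{proposition}
\begin{proof}
Since $A_j\le G_*$, \eqref{b1} follows from the mass balance, \eqref{energy} and Gronwall's inequality. The derivative bounds in \eqref{b2} follow from $|\xi|^{2m}\widehat K^2\le C_m\widehat K$. The $L^{2+2/d}$ bound is then the Gagliardo--Nirenberg inequality, as $W_j$ is bounded in $L^\infty_tL^1_x$. Finally, $\widehat K>0$ gives $|\widehat\eta|^2\le C_\eta\widehat K$ and $|\widehat\eta-\widehat K|^2\le C_\eta|\xi|^2\widehat K$, which yield \eqref{b3}.
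\end{proof}

\subsection{Commutator and tail estimates}
The difference $f_j=p_j-W_j$ is not known to be small in any Lebesgue space. We show that it is small in a weak sense at scale $\eps$. Put
\[
 g^\sharp(x)=\int\langle z\rangle^{-d-2}|g(x+\eps z)|\dd z,\qquad g^*(x)=\sup_{|z|\le1}|g(x+\eps z)| .
\]
Averaging over balls of radius $\eps$, and Sobolev's embedding on such balls together with \eqref{b2}, give
\begin{equation}\label{sharpstar}
 \int|gh|\dd x\le C\int g^\sharp h^*\dd x,\qquad \|(\nabla W_j)^{*}\|_2+\eps\|((D^2W_j)^{*})^*\|_2\le C .
\end{equation}
Define
\[
 \omega_j(x,t)=\sup\Bigl\{\Bigl|\int\theta(z)f_j(x+\eps z,t)\dd z\Bigr|:\ |\theta|+|\nabla\theta|\le\langle z\rangle^{-d-2}\Bigr\}.
\]
Translating the weights shows that $\omega_j^*\le C\omega_j$ and $(g^\sharp)^*\le Cg^\sharp$.

\begin{lemma}[Averages at the interaction length]\label{lem:omega}
We have $\|p_j^\sharp\|_2+\|f_j^\sharp\|_2\le C$ and $\|\omega_j\|_2\to0$.
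\end{lemma}
\begin{proof}
Choose an even $\eta\ge0$ as in \eqref{b3}. Since $\langle\cdot\rangle^{-d-2}\le C\eta*\langle\cdot\rangle^{-d-2}$ and $p_j\ge0$, we have $p_j^\sharp\le C(\eta_\eps*p_j)^\sharp$. This proves the first claim. For $0<\tau<1$, every admissible $\theta$ satisfies $|\theta-\eta_\tau*\theta|\le C\tau\langle z\rangle^{-d-2}$. Therefore
\[
 \omega_j\le C\tau p_j^\sharp+(\eta_{\tau\eps}*p_j-W_j)^\sharp ,
\]
and \eqref{b3} gives $\|\omega_j\|_2\le C\tau+C_\tau\eps$.
\end{proof}

For a bounded Lipschitz function $\Phi$, possibly vector valued, set
\[
 \mathcal B_\Phi(g,h)=\frac12\int_{\R^d}\int_{\R^d}|\Phi(x)-\Phi(y)|^2\Delta K_\eps(x-y)g(x)h(y)\dd x\dd y .
\]
Expanding the square gives the IMS-type localization formula (compare \cite{LY})
\begin{equation}\label{IMS}
 \D(\Phi g)=-\int|\Phi|^2g\,\Delta K_\eps*g\dd x+\mathcal B_\Phi(g,g).
\end{equation}
The function $z\mapsto\eps^{-2}|\Phi(x+\eps z)-\Phi(x)|^2\Delta K(z)$ is $C\|\nabla\Phi\|_\infty^2$ times an admissible $\theta$. So \eqref{sharpstar} and Lemma \ref{lem:omega} imply
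\begin{equation}\label{Bbound}
\begin{aligned}
 \int_0^T|\mathcal B_\Phi(p_j,p_j)|\dd t&\le C\|\nabla\Phi\|_\infty^2,\\
 \int_0^T|\mathcal B_\Phi(g,f_j)|\dd t&\le C\|\nabla\Phi\|_\infty^2\|g^\sharp\|_2\|\omega_j\|_2 .
\end{aligned}
\end{equation}

\begin{lemma}[Approximate local equation]\label{lem:local}
For bounded smooth functions $V$ and $\phi$ on $Q_T$,
\begin{align}
 \Bigl|\iint f_j\nabla W_j\cdot V\Bigr|&\le o(1)\bigl(\|V\|_\infty+\eps\|\nabla V\|_\infty\bigr),\label{c1}\\
 \Bigl|\iint\phi f_j\Delta W_j\Bigr|&\le C\|\phi\|_\infty+o(1)\|\nabla\phi\|_\infty ,\label{c2}
\end{align}
where $o(1)\to0$ independently of the test functions. Consequently
\begin{equation}\label{localeq}
\begin{gathered}
 \partial_tp_j=\gamma\diver(W_j\nabla W_j)+\mathcal R_j,\\
 |\langle\mathcal R_j,\phi\rangle|\le C\|\phi\|_\infty+o(1)\bigl(\|\nabla\phi\|_\infty+\eps\|D^2\phi\|_\infty\bigr).
\end{gathered}
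\end{equation}
\end{lemma}
\begin{proof}
Write $\int g\dd x=\int\!\int\varphi(z)g(x+\eps z)\dd z\dd x$ for $g=f_j\nabla W_j\cdot V$. The inner integral is at most
\[
 C\bigl(\|V\|_\infty+\eps\|\nabla V\|_\infty\bigr)\bigl((\nabla W_j)^*+\eps(D^2W_j)^*\bigr)\omega_j ,
\]
which proves \eqref{c1}. For \eqref{c2}, normalize $\|\phi\|_\infty=1/2$ and take $\Phi=(\phi,\sqrt{1-\phi^2})$ in \eqref{IMS}. This gives
\[
 \D(\phi f_j)\le\D(f_j)+\mathcal B_\Phi(f_j,f_j).
\]
Also $\D(f_j)\le C\D(p_j)$, because $\widehat K$ is bounded. Now use \eqref{Bbound} and the Cauchy--Schwarz inequality $|\int\phi f_j\Delta W_j\dd x|^2\le\D(\phi f_j)\D(p_j)$. Finally, \eqref{peq} gives
\[
 \mathcal R_j=\diver(f_j\nabla W_j)+(\gamma-1)\bigl(f_j\Delta W_j-|\nabla W_j|^2\bigr)+\gamma p_jA_j .\qedhere
\]
\end{proof}

\begin{lemma}[Tails and uniform integrability]\label{lem:tails}
We have $\|\rho_j^\sharp\|_2\le C$, and $\int_{|x|>r}(\rho_j+p_j)\dd x\to0$ as $r\to\infty$, uniformly in $j$ and $t$. The functions $R_j$ are uniformly integrable and tight on $Q_T$. The functions $t\mapsto\int\rho_j|\nabla W_j|\dd x$ are uniformly integrable on $(0,T)$.
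\end{lemma}
\begin{proof}
Jensen's inequality gives $(\rho_j^\sharp)^\gamma\le Cp_j^\sharp$. Hence, for $E\subset(0,T)$ and $H>0$,
\[
 \int_E\int(\rho_j^\sharp)^2\dd x\dd t\le CH|E|+CH^{2-2\gamma}.
\]
Together with \eqref{sharpstar}, this proves the first and last claims. It also shows that $\iint(\rho_j+p_j)|\nabla W_j|\le C$. Let $0\le\chi\le1$ vanish on $B_{r/2}$ and equal one outside $B_r$, with $|\nabla\chi|\le C/r$. By \eqref{peq} and \eqref{IMS},
\[
 \frac{\mathrm d}{\mathrm dt}\int\chi^2p_j\le\frac Cr\int p_j|\nabla W_j|+(\gamma-1)\mathcal B_\chi(p_j,p_j)+\gamma G_*\int\chi^2p_j .
\]
The tail bound for $p_j$ follows from \eqref{Bbound}. The bound for $\rho_j$ is proved in the same way, without the middle term. Finally, splitting according to whether $\rho_j\le H$ gives
\begin{equation}\label{Rui}
 |R_j|\le C_H\rho_j\mathbf 1_{\{\rho_j\le H\}}+CH^{1-\gamma}p_j|A_j| ,
\end{equation}
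which proves the claim about $R_j$.
\end{proof}

\subsection{Weak limits}
By \eqref{localeq}, $\partial_tW_j$ is bounded in $L^1(0,T;H^{-s})$ for large $s$. The Aubin--Lions lemma \cite[Corollary 4]{Simon}, \eqref{b2} and Lemma \ref{lem:tails} give a subsequence such that
\begin{gather*}
 W_j\to p\ \text{ in }L^2(Q_T),\qquad \nabla W_j\rightharpoonup\nabla p\ \text{ in }L^2(Q_T),\qquad p_j\to p\ \text{ narrowly as measures},\\
 \rho_j\rightharpoonup\rho\ \text{ in }L^1\cap L^\gamma(Q_T),\qquad R_j\rightharpoonup R\ \text{ in }L^1(Q_T).
\end{gather*}
We may also assume that $p_jA_j$ converges weakly-$*$ to a finite measure $S\le G_*p$ on $\R^d\times[0,T)$. By \eqref{Rui}, $R=0$ almost everywhere on $\{\rho=0\}$. Convexity of $P$ gives
\[
 \sigma:=P^{-1}(p)\ge\rho .
\]

Let $\mathcal P$ be the compact space of probability measures on $[0,1]$, with the $1$-Wasserstein distance $\dist\le1$. The \emph{phenotype composition} is
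\[
 c_j=\frac1{N_j\rho_j}\sum_in_j^i\delta_{a_{j,i}}\in\mathcal P ,
\]
with a fixed arbitrary value on $\{\rho_j=0\}$. Thus $A_j=A(p_j,c_j)$, where $A(q,c)=\int G(q,a)\,c(\mathrm da)$ is $L$-Lipschitz in each variable. By \eqref{char},
\begin{equation}\label{tilt}
 c_j(X(t),t)=\mathsf T_t\bigl(c_j^{\rm in}(X(0)),\,p_j(X(\cdot),\cdot)\bigr),\qquad \mathsf T_t(c,q)=\frac{e^\Gamma c}{\int e^\Gamma\dd c},
\end{equation}
where $\Gamma(a)=\int_0^t[G(q(s),a)-G(q(s),0)]\dd s$. The integrand is bounded by $L$ and is Lipschitz in both $q(s)$ and $a$. Hence $\mathsf T_t$ is uniformly Lipschitz in $t$, and
\begin{equation}\label{tiltlip}
 \dist\bigl(\mathsf T_t(c,q),\mathsf T_t(c',q')\bigr)\le C\dist(c,c')+C\int_0^t\min\{|q-q'|,1\}\dd s .
\end{equation}

Consider the measures $\Lambda_j^t=\rho_j(x,t)\dd x\otimes\delta_{c_j(x,t)}$ on $\R^d\times\mathcal P$. For a bounded Lipschitz test function $\Phi$, differentiation along characteristics gives
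\[
 \Bigl|\frac{\mathrm d}{\mathrm dt}\int\Phi\dd\Lambda_j^t\Bigr|\le C_\Phi\int\rho_j(1+|A_j|+|\nabla W_j|)\dd x .
\]
By Lemma \ref{lem:tails} and the Arzel\`a--Ascoli theorem, we may assume that
\[
 \Lambda_j^t\to\Lambda^t=\rho(x,t)\dd x\otimes\lambda_{x,t}(\mathrm dc)\qquad\text{narrowly, for every }t\in[0,T].
\]
This fixes the representative of $\rho$. We measure oscillations of the composition by
\[
 v(x,t)=\rho(x,t)\int_{\mathcal P}\int_{\mathcal P}\dist(c,c')^2\,\lambda_{x,t}(\mathrm dc)\,\lambda_{x,t}(\mathrm dc').
\]
Our goal is to show that $\sigma=\rho$ and $v=0$.

\section{The limit equations in the presence of oscillations}\label{sec:ident}
\subsection{A porous medium equation with a sink}

\begin{lemma}[Subsolution property]\label{lem:sub}
Suppose that $S\le\widetilde S\in L^1(Q_T)$. Let $\beta\in C^2([0,\infty))$ be nondecreasing, with $\beta(0)=0$ and with $\beta'(q)$ and $(1+q)\beta''(q)$ bounded. Then
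\begin{equation}\label{ren}
 \partial_t\beta(p)\le\gamma\diver\bigl(p\beta'(p)\nabla p\bigr)-\bigl[(\gamma-1)\beta'(p)+\gamma p\beta''(p)\bigr]|\nabla p|^2+\gamma\beta'(p)\widetilde S
\end{equation}
in distributions, including the initial term $\beta(P(\rho^{\rm in}))$. Moreover $p\in L^\infty(Q_T)$ and $\sigma\in L^\infty(0,T;L^1(\R^d))$.
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\R^d\times[0,T))$. By \eqref{IMS},
\[
 \iint\chi^2p_j\Delta W_j=-\int_0^T\D(\chi p_j)\dd t+\int_0^T\mathcal B_\chi(p_j,p_j)\dd t .
\]
For every test function $\phi$ we have $\D(g)\ge-2\int g\Delta K_\eps*\phi\dd x-\D(\phi)$. Hence $\liminf\int_0^T\D(\chi p_j)\dd t\ge\iint|\nabla(\chi p)|^2$. By \eqref{Bbound}, we may replace $p_j$ by $W_j$ in $\mathcal B_\chi$. Since $W_j\to p$ in $L^2$ and $\frac12\int z\otimes z\,\Delta K\dd z$ is the identity matrix, that term tends to $\iint|\nabla\chi|^2p^2$. Also $p_j\nabla W_j\to p\nabla p$ in distributions, by \eqref{c1}. Squares are $C^1$-dense among nonnegative test functions, so \eqref{peq} yields
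\[
 \partial_tp\le\gamma\diver(p\nabla p)-(\gamma-1)|\nabla p|^2+\gamma\widetilde S .
\]

Put $p^\delta=\varphi_\delta*p$. The commutator $\varphi_\delta*\diver(p\nabla p)-\diver(p^\delta\nabla p^\delta)$ equals
\[
 \int\nabla\varphi_\delta(x-y)\cdot\nabla p(y)\,\bigl(p(y)-p^\delta(x)\bigr)\dd y-|\nabla p^\delta|^2 .
\]
The associated bilinear maps are uniformly bounded from $L^2_tH^1_x$ to $L^1(Q_T)$, and the expression tends to zero for smooth $p$. By density it tends to zero in $L^1(Q_T)$. Thus
\[
 \partial_tp^\delta\le\gamma\diver(p^\delta\nabla p^\delta)-(\gamma-1)|\nabla p|^2+\gamma\widetilde S+e^\delta,\qquad\|e^\delta\|_1\to0 .
\]
For almost every $x$, the function $p^\delta(x,\cdot)$ is a primitive of the right-hand side plus a nonincreasing function. Since $\beta'\ge0$, we may multiply by $\beta'(p^\delta)$ and use the chain rule as an inequality. Letting $\delta\to0$ gives \eqref{ren}.

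Take $\widetilde S=G_*p$. If the bracket in \eqref{ren} is nonnegative and $q\beta'\le m\beta$, then
\begin{equation}\label{betagr}
 \int\beta(p(t))\dd x\le e^{m\gamma G_*t}\int\beta(P(\rho^{\rm in}))\dd x .
\end{equation}
Choose $\beta'(q)=(q/(1+\tau q))^{m-1}$, let $\tau\to0$, and then let $m\to\infty$. This shows that $p$ is bounded. Next choose
\begin{equation}\label{betatau}
 \beta_\tau(q)=P^{-1}(q+\tau)-P^{-1}(\tau).
\end{equation}
The bracket is $(\gamma-1)\beta_\tau'(q)\,\tau/(q+\tau)\ge0$, and $q\beta_\tau'\le\beta_\tau$ by concavity. Letting $\tau\to0$ in \eqref{betagr} bounds $\int\sigma(t)\dd x$.
\end{proof}

\begin{proposition}[Equation for $\sigma$]\label{prop:sigma}
There are $\Sigma\in L^1(Q_T)$ and a measure $\mu\ge0$ on $\R^d\times[0,T)$ such that
\begin{equation}\label{sigmaeq}
 \partial_t\sigma=\Delta\sigma^k+\Sigma-\mu
\end{equation}
in distributions, including the initial term $\rho^{\rm in}$. Write $M(t)=\mu(\R^d\times[0,t])$ and $w=\sigma^{k/2}$. For almost every $t$,
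\begin{gather}
 M(t)+\int(\sigma-\rho)(t)\dd x\le C\iint_{Q_t}(\sigma-\rho+v),\label{mass}\\
 \limsup_{\delta\to0}\frac1{\log(1/\delta)}\iint_{Q_t}|\nabla(w-\delta^{k/2})_+|^2\le CM(t).\label{entropy}
\end{gather}
\end{proposition}
\begin{proof}
Let $H(r)=r^\gamma-1-\gamma(r-1)$. For $0<s\le\|\sigma\|_\infty$, $r\ge0$ and $c,c'\in\mathcal P$, we claim that
\begin{equation}\label{frozen}
 (r^\gamma-r)\bigl[A(P(rs),c)-A(P(s),c')\bigr]\le C\bigl[H(r)+r\,\dist(c,c')^2\bigr].
\end{equation}
If $r\ge2$, the bracket on the left is bounded above, and $0\le r^\gamma-r\le CH(r)$. If $r\le2$, the left side is at most $Cr|r-1|\,(|r-1|+\dist(c,c'))$, and $(r-1)^2\le CH(r)$. This proves the claim.

Multiply \eqref{frozen} by $s$, and take $r=\rho_j/s$, $c=c_j$, so that $r^\gamma=p_j/P(s)$. Let $j\to\infty$ with $s$ and $c'$ fixed. The density $S^{ac}$ of the absolutely continuous part of $S$ satisfies, almost everywhere,
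\begin{multline*}
 \frac s{P(s)}S^{ac}-R-\Bigl(\frac{sp}{P(s)}-\rho\Bigr)A(P(s),c')\\
 \le C\Bigl[\frac{sp}{P(s)}+(\gamma-1)s-\gamma\rho+\rho\int\dist(c,c')^2\lambda_{x,t}(\mathrm dc)\Bigr].
\end{multline*}
By separability and continuity, the null set can be taken independent of $(s,c')$. On $\{\sigma>0\}$ choose $s=\sigma(x,t)$, and average in $c'$ with respect to $\lambda_{x,t}$. We obtain
\[
 S^{ac}\le\frac p\sigma\Sigma,\qquad \Sigma:=R+C_1(\sigma-\rho+v).
\]
On $\{\sigma=0\}$ we have $\Sigma=0$ and $S^{ac}\le0$, and we set $p/\sigma=0$. The singular part of $S$ is nonpositive, since $S\le G_*p$. Hence Lemma \ref{lem:sub} applies with $\widetilde S=p\Sigma/\sigma$.

Use \eqref{betatau} in \eqref{ren} and drop the gradient term. As $\tau\downarrow0$ we have $\gamma p\beta_\tau'(p)\uparrow\sigma$. Therefore
\[
 \partial_t\sigma\le\diver(\sigma\nabla p)+\Sigma=\Delta\sigma^k+\Sigma,
\]
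which defines $\mu$. Integration gives, for almost every $t$,
\begin{equation}\label{Mt}
 M(t)=\int\rho^{\rm in}\dd x-\int\sigma(t)\dd x+\iint_{Q_t}\Sigma .
\end{equation}
Since $\int\rho(t)\dd x=\int\rho^{\rm in}\dd x+\iint_{Q_t}R$, this proves \eqref{mass}.

Let $\ell$ be smooth and nondecreasing, zero near the origin, and equal to $1+\log s$ for $s\ge1$. Define $\beta(P(s))=b(s)$, where $b(0)=0$ and $b'(s)=\ell(s/\delta)$. The bracket in \eqref{ren} is then $b''(\sigma)\sigma^2/(\gamma p)$. Hence, with $c_k>0$,
\[
 c_k\iint_{Q_t}|\nabla(w-\delta^{k/2})_+|^2\le\int b(\rho^{\rm in})\dd x-\int b(\sigma(t))\dd x+\iint_{Q_t}b'(\sigma)\Sigma .
\]
As $\delta\to0$, $b'(s)/\log(1/\delta)\to\mathbf 1_{\{s>0\}}$, boundedly on bounded sets. So \eqref{entropy} follows from \eqref{Mt}. By monotonicity it suffices to use dyadic $\delta$, and one null set of times is enough.
\end{proof}

\subsection{The velocity before strong convergence}

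\begin{lemma}[Weak-type estimate]\label{lem:weak}
Let $\widehat\eta\in C_c^\infty$ and $\alpha>0$. Suppose that $z\in L^1(\R^{d+1})$ vanishes for $t<0$ and solves $\partial_tz-\alpha\Delta K_\eps*z=\diver g$, where $g$ is a finite vector measure of total variation $\|g\|$. Then
\[
 \bigl|\{|\nabla K_\eps*\eta_\eps*z|>\tau\}\bigr|\le\frac{C_\eta}{\alpha\tau}\|g\|\qquad(\tau>0),
\]
with $C_\eta$ independent of $\eps$ and $\alpha$.
\end{lemma}
\begin{proof}
By scaling and mollification, assume $\alpha=\eps=1$ and $g\in L^1\cap L^2$. The map $g\mapsto-\nabla K*\eta*z$ is a space-time convolution whose kernel has spatial Fourier transform
\[
 \mathbf 1_{\{t>0\}}\,\xi\otimes\xi\,\widehat K(\xi)\widehat\eta(\xi)\,e^{-t|\xi|^2\widehat K(\xi)} .
\]
Replace the last factor by $e^{-t|\xi|^2}$. We obtain the parabolic singular integral $-\nabla(\partial_t-\Delta)^{-1}\diver$ applied to $K*\eta*g$, and this operator is of weak type $(1,1)$ \cite{Jones}.

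It remains to consider the difference of the two kernels. We have $\widehat K=1+O(|\xi|^2)$, and $\widehat K\ge c>0$ on the support of $\widehat\eta$. So the dyadic piece of the difference at $|\xi|\sim2^{-l}$, rescaled to unit frequency, has all its derivatives of size $O(16^{-l}e^{-c'4^{-l}t})$. Its kernel therefore has norm at most $C4^{-l}$ in $L^1(\R^{d+1})$. Only indices $l\ge-C$ occur, so the difference is an $L^1$ kernel.
\end{proof}

\begin{proposition}[Identification of the velocity]\label{prop:vel}
For every continuous, compactly supported vector field $V(x,t)$,
\begin{equation}\label{vel}
 \limsup_{j\to\infty}\iint\rho_j|\nabla W_j-V|\le\iint\sigma|\nabla p-V| .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: $\nabla W_j\to\nabla p$ in measure on $\{\gamma p\ge\alpha_0\}$, for each $\alpha_0>0$.}
Take an even $\widehat\eta\in C_c^\infty$ with $0\le\widehat\eta\le1$ and $\widehat\eta=1$ on a ball $B_\Xi$. Put
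\[
 \pi_j=\eta_\eps*p_j,\qquad Y_j=\eta_\eps*\nabla W_j=K_\eps*\nabla\pi_j,\qquad Z_j=\eta_\eps*Y_j-\nabla p .
\]
We have $\|\nabla W_j-\eta_\eps*Y_j\|_2^2\le C\sup_{|\xi|>\Xi}\widehat K$, which is small for large $\Xi$. So it suffices to show that $Z_j\to0$ in measure on the given set, for fixed $\eta$. Passing to a subsequence, assume $|Y_j|\rightharpoonup y$ in $L^2$.

By \eqref{b3}, $\pi_j\to p$ in $L^2$ and $\nabla\pi_j$ is bounded in $L^2$. We use the following consequence of the continuity of translations: if $g\in L^2$ is fixed and $h_j$ is bounded in $L^2$, then $\|\eta_\eps*(gh_j)-g\,\eta_\eps*h_j\|_1\to0$. The same holds with $K$ or $K*\eta$ in place of $\eta$. In particular, $\eta_\eps*(W_j\nabla W_j)-pY_j\to0$ in $L^1$.

Since $\eps\|D^2\eta_\eps*\phi\|_\infty\le C\|\nabla\phi\|_\infty$, \eqref{localeq} gives $|\langle\eta_\eps*\mathcal R_j,\phi\rangle|\le C\|\phi\|_\infty+o(1)\|\nabla\phi\|_\infty$. By the Hahn--Banach theorem,
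\[
 \partial_t\pi_j=\diver(\gamma pY_j+g_j)+h_j ,
\]
where $g_j$ and $h_j$ are measures with $\|g_j\|\to0$ and $\|h_j\|\le C$. Fix $\chi\in C_c^\infty(Q_T)$ and $\alpha>0$. We have
\[
 \Delta K_\eps*(\chi\pi_j)=\diver\bigl(K_\eps*(\chi\nabla\pi_j)\bigr)+K_\eps*\diver(\pi_j\nabla\chi).
\]
The last term is bounded in $L^1$, and $K_\eps*(\chi\nabla\pi_j)-\chi Y_j\to0$ in $L^1$. Therefore
\[
 (\partial_t-\alpha\Delta K_\eps*)(\chi\pi_j)=\diver\bigl(\chi(\gamma p-\alpha)Y_j+g_j'\bigr)+h_j',\qquad\|g_j'\|\to0,\quad\|h_j'\|\le C .
\]
Apply Lemma \ref{lem:weak} to $z=\chi\pi_j-\varphi_r*(\chi\pi_j)$. Here $h_j'-\varphi_r*h_j'$ is the divergence of a measure of total variation at most $Cr$. Moreover,
\[
 \nabla K_\eps*\eta_\eps*z-\chi Z_j\to\nabla(\chi p)-\varphi_r*\nabla(\chi p)\quad\text{in }L^1 .
\]
Letting $j\to\infty$ and then $r\to0$, we find
\[
 \limsup_{j\to\infty}\bigl|\{|\chi Z_j|>\tau\}\bigr|\le\frac{C_\eta}{\alpha\tau}\iint|\chi|\,|\gamma p-\alpha|\,y .
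\]
No derivative of $\chi$ remains. By approximation, the estimate holds for indicators of sets of finite measure. Use it for the finitely many nonempty sets $\{\alpha\le\gamma p<\alpha+\delta\}$ with $\alpha=\alpha_0,\alpha_0+\delta,\dots$, and sum. This gives
\[
 \limsup_{j\to\infty}\bigl|\{\gamma p\ge\alpha_0,\ |Z_j|>\tau\}\bigr|\le\frac{C_\eta\delta}{\alpha_0\tau}\iint_{\{\gamma p\ge\alpha_0\}}y .
\]
Let $\delta\to0$.

\emph{Step 2: the weighted estimate.}
Fix $0<\tau<1$ and put $\bar\rho_j=\varphi_{\tau\eps}*\rho_j$. We have $|\nabla W_j-\varphi_{\tau\eps}*\nabla W_j|\le\tau\eps(D^2W_j)^*$. By \eqref{sharpstar} and Lemma \ref{lem:tails},
\[
 \iint\rho_j|\nabla W_j-V|\le\iint\bar\rho_j|\nabla W_j-V|+C\tau+o(1).
\]
Jensen's inequality gives $P(\bar\rho_j)\le\varphi_{\tau\eps}*p_j$, and the right side tends to $p$ in $L^2$ by Lemma \ref{lem:omega}. Hence $(\bar\rho_j-\sigma)_+\to0$ in $L^{2\gamma}$. It is bounded in $L^1$, so it also tends to zero in $L^2$. Finally, Step 1 and $\sigma\in L^2$ give $\iint\sigma|\nabla W_j-\nabla p|\to0$. Let $j\to\infty$ and then $\tau\to0$.
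\end{proof}

\section{Merging of trajectories is controlled by the sink}\label{sec:merge}
In this section we use only \eqref{sigmaeq}, \eqref{entropy}, and the bounds $\sigma\in L^\infty_t(L^1_x\cap L^\infty_x)$ and $\nabla p\in L^2$.

\begin{proposition}[Merging estimate]\label{prop:merge}
Let $t$ satisfy \eqref{entropy}. Let $\mathbb Q$ be a finite measure on pairs $(X,X')$ of absolutely continuous integral curves of $-\nabla p$ on $[0,t]$ with $X(t)=X'(t)$. Suppose that, for almost every $s$, the laws of $X(s)$ and $X'(s)$ are at most $C_0\sigma(x,s)\dd x$. Then
\[
 \mathbb Q(X\not\equiv X')\le C(d,k)\,C_0\,M(t).
\]
\end{proposition}

\subsection{Frequency pieces of powers}
Let $\mathcal S_0$ be the set of Schwartz functions with spectrum in $\{1/2\le|\xi|\le2\}$. They annihilate polynomials. Write $\psi_{[l]}=2^{ld}\psi(2^l\cdot)$. We need to compare the frequency pieces of $\sigma$, $p$ and $\sigma^k$, which are all powers of $w$, up to the vacuum set.

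Let $\nu$ be the probability measure proportional to $\langle z\rangle^{-d-5}\dd z$. For a function $w\ge0$ on $\R^d$ and $l\in\mathbb Z$, put
\[
 h(x,z)=w(x-2^{-l}z)-w(x).
\]
Let $g(x)\cdot z$ be the orthogonal projection of $h(x,\cdot)$ onto the linear functions in $L^2(\nu)$, and let $e=h-g\cdot z$. Define, with the convention $0/0=0$,
\[
 E_l[w]=4^l\int_{\R^d}\int_{\R^d}\Bigl(e^2+\frac{|h|^3}{w(x)+w(x-2^{-l}z)}\Bigr)\nu(\mathrm dz)\dd x .
\]
The next lemma is a paralinearization formula in the sense of Bony \cite{Bony}, adapted to vacuum. The two bounds in the proof of \eqref{Esum} are variants of estimates of Dorronsoro \cite{Dor} and Nguyen \cite{Ng}.

\begin{lemma}\label{lem:para}
For nonnegative $w,w'\in L^2\cap L^\infty(\R^d)$,
\begin{equation}\label{Esum}
 \sum_{l\in\mathbb Z}E_l[w]\le C\|\nabla w\|_{L^2}^2,\qquad E_l[w]\le C4^l\|w\|_{L^2}^2,\qquad E_l[w+w']\le4E_l[w]+4E_l[w'].
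\end{equation}
For $\psi\in\mathcal S_0$, $0<b<2$ and $0<\theta\le1$,
\begin{equation}\label{para}
 4^l\Bigl\|\frac2bw^{2-b}\,\psi_{[l]}*w^b-\psi_{[l]}*w^2\Bigr\|_{L^1}\le C\theta\,4^l\|(z\psi)_{[l]}*w^2\|_{L^1}+\frac C\theta E_l[w].
\end{equation}
The last constant depends only on $d$, $b$ and $\sup_z\langle z\rangle^{d+6}|\psi(z)|$.
\end{lemma}
\begin{proof}
The last two bounds in \eqref{Esum} follow directly from the definition, since $e$ and $h$ are linear in $w$. The map $w\mapsto e(\cdot,z)$ is a Fourier multiplier bounded by $C\langle z\rangle^2\min\{4^{-l}|\xi|^2,1\}$. Plancherel's theorem then gives the first bound for the term $e^2$.

For the cubic term, fix $z$. Let $\mathcal M$ be the one-dimensional maximal function of $|\nabla w|$ along lines parallel to $z$. At whichever of the points $x$, $x-2^{-l}z$ the value of $w$ is larger, we have $|h|\le\min\{2^{-l}|z|\mathcal M,w\}$. Thus the sum over $l$ of the $x$-integrals is at most
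\[
 2\int\sum_l4^l\,\frac{\min\{2^{-l}|z|\mathcal M,w\}^3}{w}\dd x\le C|z|^2\int\mathcal M^2\dd x\le C|z|^2\|\nabla w\|_{L^2}^2 .
\]
Integration in $z$ proves \eqref{Esum}.

For \eqref{para}, fix $x$ and write $w=w(x)$. We have
\[
 \frac2bw^{2-b}\bigl((w+h)^b-w^b\bigr)-\bigl((w+h)^2-w^2\bigr)=(b-2)h^2+O\Bigl(\frac{|h|^3}{2w+h}\Bigr).
\]
For $|h|\le w/2$ this is Taylor's formula. Otherwise all terms are $O(h^2)$, and $h^2\le5|h|^3/(2w+h)$. It remains to estimate $\int\psi h^2\dd z$. Put
\[
 s^2=\int h^2\dd\nu,\qquad \mathcal C=\int\frac{|h|^3}{2w+h}\dd\nu .
\]
The set $\{|h|\ge s/2\}$ carries at least three quarters of the integral $s^2$. Therefore $s^2\min\{s/w,1\}\le C\mathcal C$. If $s\ge\theta w$, then $|\int\psi h^2\dd z|\le Cs^2\le C\mathcal C/\theta$. If $s<\theta w$, use
\[
 h^2=e^2+2(g\cdot z)h-(g\cdot z)^2,\qquad 2wh=(w+h)^2-w^2-h^2 .
\]
Since $\psi$ annihilates polynomials,
\[
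 \int\psi h^2\dd z=\int\psi e^2\dd z+\frac gw\cdot\Bigl((z\psi)_{[l]}*w^2-\int z\psi h^2\dd z\Bigr).
\]
As $|g|\le Cs$, this is at most $C\int e^2\dd\nu+C\theta|(z\psi)_{[l]}*w^2|+C\mathcal C$ in modulus. Integrate in $x$.
\end{proof}

\subsection{An averaged second-order estimate}
Return to $w=\sigma^{k/2}$, and fix $t$ as in Proposition \ref{prop:merge}. In the rest of this section $\|\cdot\|$ is the norm of $L^1(Q_t)$. Fix a real $\Psi\in\mathcal S_0$ with $\sum_l\widehat\Psi(2^{-l}\xi)=1$ for $\xi\ne0$. Put
\[
 E_l=\int_0^tE_l[w(s)]\dd s,\qquad x_l=4^l\|\Psi_{[l]}*\sigma^k\|,\qquad\widetilde x_l=x_{l-1}+x_l+x_{l+1}.
\]
Every $\psi\in\mathcal S_0$ satisfies $4^l\|\psi_{[l]}*\sigma^k\|\le C\|\psi\|_{L^1}\widetilde x_l$. For a sequence $(y_l)$, write $\av y_l=\limsup_{m\to\infty}m^{-1}\sum_{l=1}^my_l$.

\begin{lemma}\label{lem:besov}
We have $\av E_l+\av x_l\le C(d,k)M(t)$.
\end{lemma}
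\begin{proof}
Given $m$, let $\delta^{k-1}=4^{-m}$ and split $w=(w-\delta^{k/2})_++\min\{w,\delta^{k/2}\}$. The square of the second term is at most $\delta^{k-1}\sigma$. By \eqref{Esum},
\[
 \sum_{l=1}^mE_l\le C\iint_{Q_t}|\nabla(w-\delta^{k/2})_+|^2+C\|\sigma\| .
\]
So \eqref{entropy} gives $\av E_l\le CM(t)$.

Write $\Psi$ as a finite sum of functions $\psi\in\mathcal S_0$, each with spectrum in a small ball around some point $\xi_0$ of the annulus. By Bernstein's inequality, the radius can be chosen so that
\[
 \|(\Delta+|\xi_0|^2)F\|_{L^1}\le\tfrac12|\xi_0|^2\|F\|_{L^1}
\]
for every $F$ with spectrum in that ball. For one such $\psi$, set
\[
 y=\psi_{[l]}*\sigma,\qquad Z=4^l|\xi_0|^2\,\psi_{[l]}*\sigma^k,\qquad\alpha=4^l|\xi_0|^2k\sigma^{k-1}\ge0 .
\]
Then $\Delta\psi_{[l]}*\sigma^k=-Z+r_1$ with $\|r_1\|\le\frac12\|Z\|$. By \eqref{para} with $b=2/k$, we have $Z=\alpha y+r_2$ with $\|r_2\|\le C\theta\widetilde x_l+CE_l/\theta$. Equation \eqref{sigmaeq} becomes
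\[
 \partial_ty+\alpha y=r_1-r_2+\psi_{[l]}*(\Sigma-\mu).
\]
For fixed $x$ this is an ordinary differential equation with nonnegative damping and a measure source. By Duhamel's formula, $\int_0^t\alpha|y|\dd s$ is at most the modulus of the initial value plus the total variation of the source. Integrating in $x$,
\[
 \|Z\|\le\tfrac12\|Z\|+2\|r_2\|+CM(t)+\|\psi_{[l]}*\rho^{\rm in}\|_{L^1(\R^d)}+\|\psi_{[l]}*\Sigma\| .
\]
The last two terms are bounded. They tend to zero as $l\to\infty$, because $\int\psi=0$ and $\rho^{\rm in}$, $\Sigma$ are integrable functions. Summing over the pieces $\psi$ gives
\[
 x_l\le C\theta\widetilde x_l+C\theta^{-1}E_l+CM(t)+o_l\qquad(l\in\mathbb Z),
\]
where $o_l$ is bounded and tends to zero as $l\to\infty$.

Multiply by $8^{-|l-l_0|}$ and sum over $l$. The sums converge since $x_l+E_l=O(4^l)$. For a small $\theta=\theta(d,k)$, the first term on the right can be absorbed. Hence
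\[
 x_{l_0}\le C\sum_l8^{-|l-l_0|}\bigl(E_l+M(t)+o_l\bigr).
\]
Now sum over $1\le l_0\le m$. Since $\sum_{l=1}^mE_l\le m(CM(t)+o(1))$, also $\sum_{l>m}8^{m-l}E_l\le m(CM(t)+o(1))$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
Use \eqref{para} with $\theta=1$ and $b=2\gamma/k$. Then $w^{2-b}=\sigma$, and $w^b$ is a multiple of $p$. We get
\begin{equation}\label{sigmap}
 4^l\|\sigma\,\psi_{[l]}*p\|\le C(\widetilde x_l+E_l),
\end{equation}
uniformly for $\psi$ in a bounded subset of $\mathcal S_0$. Put $V_l=\Psi_{[l]}*\nabla p$ and
\[
 U_l(x)=\sup_{|z|\le2^{-l}}\bigl(2^l|V_l|+|\nabla V_l|\bigr)(x+z).
\]
Distinguishing whether $|x-x'|\le2^{-l}$, we see that
\[
 |V_l(x)-V_l(x')|\le|x-x'|\bigl(U_l(x)+U_l(x')\bigr).
\]
The embedding $W^{d,1}(B_1)\subset L^\infty(B_1)$ gives
\[
 U_l\le C4^l\sum_{|\beta|\le d+2}\int_{B_1}\bigl|(\partial^\beta\Psi(\cdot+z))_{[l]}*p\bigr|\dd z .
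\]
By \eqref{sigmap} and Lemma \ref{lem:besov}, $\av\|\sigma U_l\|\le CM(t)$. In particular $\|\sigma U_l\|=O(l)$. So the tail $V_{>m}=\sum_{l>m}V_l$ satisfies $\|\sigma V_{>m}\|=O(m2^{-m})$.

The low-frequency part $\nabla p-V_{>0}$ is Lipschitz in $x$, with some constant $C'$, because $p$ is bounded. Differentiate $\log(1+2^{m/2}|X-X'|)$ and integrate backward from time $t$. This gives
\[
 \int\sup_{s\le t}\log\bigl(1+2^{m/2}|X(s)-X'(s)|\bigr)\dd\mathbb Q
 \le C't|\mathbb Q|+2C_0\sum_{l=1}^m\|\sigma U_l\|+2C_02^{m/2}\|\sigma V_{>m}\| ,
\]
where $|\mathbb Q|$ is the total mass. Divide by $m$. On $\{X\not\equiv X'\}$ the integrand on the left then tends to $\frac12\log2$. Fatou's lemma completes the proof.
\end{proof}

\section{Disappearance of the defects and completion of the proof}\label{sec:close}

\begin{proposition}[Variance estimate]\label{prop:var}
For almost every $t$,
\[
 \int v(t)\dd x\le CM(t)+C\iint_{Q_t}(\sigma-\rho).
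\]
\end{proposition}
\begin{proof}
\emph{Step 1: a measure on trajectories.}
We use measures on paths as in Ambrosio's superposition principle \cite{Amb}. Fix $t$ satisfying \eqref{entropy}. Let $\PP_j$ be the image of $\rho_j(x,t)\dd x$ under
\[
 x\mapsto(X,c_j(x,t))\in C([0,t];\R^d)\times\mathcal P,
\]
where $X$ is the characteristic with $X(t)=x$. Since $A_j\le G_*$, the law of $X(s)$ is at most $C_0\rho_j(x,s)\dd x$, with $C_0=e^{G_*T}$. For $V$ as in Proposition \ref{prop:vel},
\begin{equation}\label{curves}
 \limsup_{j\to\infty}\int\sup_{s\le t}\Bigl|X(s)-X(0)+\int_0^sV(X(r),r)\dd r\Bigr|\dd\PP_j\le C_0\iint\sigma|\nabla p-V| .
\end{equation}
The right side can be made arbitrarily small, and each $V$ is bounded. Together with Lemma \ref{lem:tails}, this shows that $(\PP_j)$ is tight. Let $\PP$ be a limit point. Under $\PP$, the law of $(X(t),c)$ is $\Lambda^t$, and the law of $X(s)$ is at most $C_0\rho(x,s)\dd x$. The bound \eqref{curves} passes to $\PP$. Letting $V\to\nabla p$ in $L^2$ shows that $\PP$ is concentrated on integral curves of $-\nabla p$.

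\emph{Step 2: the trajectory nearly determines the composition.}
For $0\le s\le\|\sigma\|_\infty$ and $r\ge0$,
\begin{equation}\label{breg}
 r\min\{|P(r)-P(s)|,1\}^2\le C\bigl[P(r)-P(s)-P'(s)(r-s)\bigr].
\end{equation}
Indeed, for $r<2s$ the left side is at most $Cs^{2\gamma-1}(r-s)^2$, and the bracket is at least $cs^{\gamma-2}(r-s)^2$. For $r\ge2s$ the left side is at most $CP(r)$, and the bracket is at least $cP(r)$.

Let $c^{\rm in}=n_0\dd a/\rho^{\rm in}$. Take a continuous map $\tilde c:\R^d\to\mathcal P$ and a continuous, compactly supported function $0\le\tilde\sigma\le\|\sigma\|_\infty$. The map
\[
 \Theta(X)=\mathsf T_t\bigl(\tilde c(X(0)),\,P(\tilde\sigma(X(\cdot),\cdot))\bigr)
\]
is continuous on paths. By \eqref{tilt}, \eqref{tiltlip} and \eqref{breg},
\[
 \int\dist(c,\Theta(X))^2\dd\PP_j\le C\int\rho_j^{\rm in}\dist(c_j^{\rm in},\tilde c)^2\dd x+C\iint_{Q_t}\bigl[p_j-P(\tilde\sigma)-P'(\tilde\sigma)(\rho_j-\tilde\sigma)\bigr].
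\]
Since $u_j^{\rm in}\to n_0$ in $L^1$, the first integral on the right tends to $\int\rho^{\rm in}\dist(c^{\rm in},\tilde c)^2\dd x$. This is small when $\tilde c$ is a fine mollification of $c^{\rm in}$. The second integral is affine in $(p_j,\rho_j)$. As $j\to\infty$, and then $\tilde\sigma\to\sigma$ in $L^1$, it tends to $\iint_{Q_t}P'(\sigma)(\sigma-\rho)$. Thus for every $\delta>0$ there is a map $\Theta$ such that
\[
 \int\dist(c,\Theta(X))^2\dd\PP\le C\iint_{Q_t}(\sigma-\rho)+\delta .
\]

\emph{Step 3: two trajectories with the same endpoint.}
Disintegrate $\PP=\int\PP_x\,\rho(x,t)\dd x$ with respect to $X(t)$, and let $\mathbb Q=\int\PP_x\otimes\PP_x\,\rho(x,t)\dd x$. Then
\[
 \int v(t)\dd x=\int\dist(c,c')^2\dd\mathbb Q\le\mathbb Q(X\not\equiv X')+4\int\dist(c,\Theta(X))^2\dd\PP .
\]
Since $\rho\le\sigma$, Proposition \ref{prop:merge} bounds the first term. Step 2 bounds the second.
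\end{proof}

We also record how convergence of the dissipation is used. The argument applies to any kernel with $\widehat K\ge0$.

\begin{lemma}\label{lem:sat}
If $\nabla W_j\rightharpoonup\nabla p$ in $L^2(Q_T)$ and $\limsup\int_0^T\D(p_j)\dd t\le\|\nabla p\|_2^2$, then $\nabla W_j\to\nabla p$ strongly in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
The multipliers $\mathcal K_j$ with symbols $\widehat K(\eps_j\xi)^{1/2}$ are self-adjoint and uniformly bounded, and they converge strongly to the identity. Put $F_j=\nabla\mathcal K_jp_j$. Then $\|F_j\|_2^2=\int_0^T\D(p_j)\dd t$ and $\nabla W_j=\mathcal K_jF_j$. Hence $F_j\rightharpoonup\nabla p$, and the norm bound makes this convergence strong. The claim follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Combining \eqref{mass} with Proposition \ref{prop:var} gives
\[
 M(t)+\int(\sigma-\rho+v)(t)\dd x\le C\iint_{Q_t}(\sigma-\rho+v)
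\]
for almost every $t$. By Gronwall's inequality, $\sigma=\rho$ and $v=0$.

Thus $p=P(\rho)$ and $\|\rho_j\|_\gamma\to\|\rho\|_\gamma$. Uniform convexity and the tail bound give $\rho_j\to\rho$ in $L^1\cap L^\gamma$, so $p_j\to p$ in $L^1$. Also $\lambda_{x,t}=\delta_{c(x,t)}$ for some measurable $c$. Approximating $c$ by continuous maps, we obtain $\iint\rho_j\dist(c_j,c)\to0$. Hence $\int_Iu_jb\dd a$ converges in $L^1(Q_T)$ for every Lipschitz function $b(a)$.

By \eqref{char}, the variation of $u_j$ in $a$ satisfies $\int\operatorname{TV}(u_j(x,t,\cdot))\dd x\le C$. For each $\delta>0$ there are finitely many Lipschitz functions $b_m$ such that
\[
 \|u\|_{L^1(I)}\le\delta\operatorname{TV}(u)+\sum_m\Bigl|\int_Iub_m\dd a\Bigr|\qquad\text{for all }u\in BV(I).
\]
Indeed, one may take a bump function in each interval of a fine partition. So $(u_j)$ is a Cauchy sequence in $L^1(Q_T\times I)$, and we call its limit $n$. The fluxes $u_j\nabla W_j$ converge to $n\nabla p$ in $L^1$, by \eqref{vel}. The reaction terms converge by \eqref{Rui} and the bound $|G(p_j,a)|\le|A_j|+L$. This proves \eqref{darcy}.

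It remains to prove strong convergence of $\nabla W_j$. We compare energy identities, as in \cite{DDMS,ES}. We have $\partial_t\rho=\diver(\rho\nabla p)+\rho A(p,c)\in L^2(0,T;H^{-1})$. Test this equation with $(P'(\rho)-\delta)_+\in L^2(0,T;H^1)$, using the chain rule for convex functionals on $H^{-1}$ \cite[Lemme 3.3]{Brezis}. Letting $\delta\to0$ gives
\[
 \int P(\rho(T))\dd x+(\gamma-1)\|\nabla p\|_2^2=\int P(\rho^{\rm in})\dd x+\gamma\iint pA(p,c).
\]
By convexity, $\int P(\rho(T))\dd x\le\liminf\int p_j(T)\dd x$. Fatou's lemma for $p_j(G_*-A_j)\ge0$ gives $\limsup\iint p_jA_j\le\iint pA(p,c)$. So \eqref{energy} implies $\limsup\int_0^T\D(p_j)\dd t\le\|\nabla p\|_2^2$, and Lemma \ref{lem:sat} applies.
\end{proof}

\section{The stiff-pressure limit}\label{sec:stiff}
Now $\gamma_j=k_j-1\to\infty$. Put $\tilde\rho_j=\min\{\rho_j,1\}$. The pressure law gives
\begin{equation}\label{graph}
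 0\le\rho_j-\tilde\rho_j\le\frac{p_j}{\gamma_j},\qquad p_j(1-\tilde\rho_j)\le\frac{2\rho_j}{\gamma_j}.
\end{equation}
Both parts of Theorem \ref{thm:stiff} use the following form of \cite[Lemma 3.5]{LL}.

\begin{lemma}\label{lem:orth}
Let $\rho,F,R\in L^2(Q_T)$ satisfy $\rho\le1$ and $\partial_t\rho=\diver F+R$. If $0\le\zeta\in L^2(0,T;H^1)$ and $\zeta(1-\rho)=0$, then $\iint F\cdot\nabla\zeta=\iint R\zeta$.
\end{lemma}
\begin{proof}
We may assume that $\zeta$ vanishes near $t=0$ and $t=T$. Then $\iint\zeta(t)[\rho(t+h)-\rho(t)]\le0$ for small $h$ of either sign. The difference quotients converge to $\partial_t\rho$ in $L^2_tH^{-1}_x$. Hence $\int_0^T\langle\partial_t\rho,\zeta\rangle\dd t=0$.
\end{proof}

\subsection{Kernels of Brinkman type}
\begin{proof}[Proof of Theorem \ref{thm:stiff}(i)]
\emph{Step 1: bounds.}
For fixed $j$ we have $\nabla W_j\in L^\infty_tH^1_x$. The commutator lemma of DiPerna and Lions \cite{DL} therefore justifies \eqref{peq} and \eqref{energy}. As in \cite[Proposition 2.2]{LL}, it also shows that $(n_j^i)^2/\rho_j$ solves the continuity equation with growth rate $2G(p_j,a_{j,i})-A_j\le G_*+L$. Consequently
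\begin{equation}\label{u2}
 \sup_t\int\Bigl(\rho_j+\int_I\frac{u_j^2}{\rho_j}\dd a\Bigr)\dd x\le C .
\end{equation}
Splitting at $\rho_j=1$ gives $\|p_j(t)\|_{L^1}\le C+C\|p_j(t)\|_{L^2}$. Since $|\xi|^2\widehat K(\eps\xi)\ge c(|\xi|^{-2}+\eps^2)^{-1}$, splitting frequencies at $|\xi|=r$ gives
\[
 \|p_j(t)\|_{L^2}^2\le Cr^d\|p_j(t)\|_{L^1}^2+C(r^{-2}+\eps^2)\D(p_j).
\]
With a small fixed $r$ we obtain $\|p_j(t)\|_{L^1}^2+\|p_j(t)\|_{L^2}^2\le C+C\D(p_j)$. By \eqref{energy},
\begin{equation}\label{stiffenergy}
 \frac{\gamma_j-1}{\gamma_j}\int_0^T\D(p_j)\dd t\le\frac C{\gamma_j}+\iint p_jA_j .
\end{equation}
As $A_j\le G_*$, it follows that $\int_0^T\D(p_j)\dd t\le C$. So $p_j$ is bounded in $L^2_t(L^1_x\cap L^2_x)$, and $\nabla W_j$ is bounded in $L^2$. The lower bound on the symbol also gives
\begin{equation}\label{spacecomp}
 \|p_j-\varphi_r*p_j\|_2\le C(r+\eps),\qquad\text{and hence}\qquad\|p_j-W_j\|_2\to0 .
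\end{equation}
By \eqref{graph}, $\rho_j$ is bounded in $L^2$. It is then tight, by the argument of Lemma \ref{lem:tails}.

\emph{Step 2: weak limits.}
Put $\tilde u_j=u_j\tilde\rho_j/\rho_j$ and $\widetilde R_j=\tilde\rho_jA_j$. By \eqref{graph}, replacing $u_j$ by $\tilde u_j$ changes the density, the flux and the reaction term by $o(1)$ in $L^1$. By \eqref{u2} and the bound $|A_j|\le C(1+p_j)$, we may assume that, weakly in $L^2$,
\[
 \tilde u_j\rightharpoonup n,\qquad p_j\rightharpoonup p,\qquad\nabla W_j\rightharpoonup\nabla p,\qquad\tilde\rho_j\nabla W_j\rightharpoonup F,\qquad\widetilde R_j\rightharpoonup R .
\]
Then $u_j\rightharpoonup n$ in $L^1$, $\rho=\int_In\dd a\le1$, and $\partial_t\rho=\diver F+R$. We claim that
\begin{equation}\label{product}
 \iint(p_j-p)\int_I\tilde u_j\Phi\dd a\longrightarrow0
\end{equation}
for $\Phi=1$ and for $\Phi=G(p,a)$.

First let $\Phi=\phi(x,t)b(a)$, with $\phi\in C_c^\infty(Q_T)$ and $b$ continuous. The function $m_j=\int_Iu_j\Phi\dd a$ is bounded in $L^2$, and its time derivative is bounded in $L^1_tH^{-s}_x$. So $\varphi_r*m_j$ is compact in $L^2$ for each $r$, and \eqref{product} follows from \eqref{spacecomp} and \eqref{graph}. Since $\tilde\rho_j\le1$, it extends by density to $\Phi\in L^2(Q_T;C([0,1]))$. By tightness it also holds for $\Phi=b(a)$. This proves the claim, because $G(p,a)-G(0,a)\in L^2(Q_T;C([0,1]))$.

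\emph{Step 3: strong convergence.}
The case $\Phi=1$ and \eqref{graph} give $p(1-\rho)=0$. Hence $\tilde\rho_j\to1$ locally in measure on $\{p>0\}$, and $F=\nabla p$ there. Lemma \ref{lem:orth} with $\zeta=p$ yields $\|\nabla p\|_2^2=\iint Rp$.

Monotonicity of $G$ gives
\[
 \widetilde R_j(p_j-p)\le(p_j-p)\int_I\tilde u_jG(p,a)\dd a+\frac L{N_j}\tilde\rho_j|p_j-p| .
\]
By \eqref{graph} and \eqref{product}, we conclude that
\[
 \limsup\iint p_jA_j=\limsup\iint p_j\widetilde R_j\le\iint Rp=\|\nabla p\|_2^2 .
\]
Now \eqref{stiffenergy} and Lemma \ref{lem:sat} show that $\nabla W_j\to\nabla p$ in $L^2$. Splitting frequencies once more,
\[
 \|W_j-p\|_2^2\le Cr^d+r^{-2}\|\nabla(W_j-p)\|_2^2\qquad(r>0).
\]
Thus $W_j$ and $p_j$ converge to $p$ in $L^2$. We can pass to the limit in the phenotype equation, which proves \eqref{HS}. The pressure relation is Lemma \ref{lem:orth} with $\zeta=\phi p$ and $0\le\phi\in C_c^\infty(Q_T)$.
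\end{proof}

\subsection{Failure for smooth kernels}
A smooth kernel cannot distinguish a pressure spread over a region from one concentrated on a fine skeleton inside it. We place a saturated skeleton in an unsaturated region. The skeleton then prevents the surrounding cells from being compressed.

\begin{proof}[Proof of Theorem \ref{thm:stiff}(ii)]
\emph{Step 1: the profile.}
Assume $|G|\le G_*$. Choose $q_0,g_0>0$ with $G\ge g_0$ on $[0,q_0]\times[0,1]$, and $r_0>0$ with $2G_*r_0^2\le q_0$. Let $b\ge0$ be Lipschitz and nonincreasing on $[0,1]$, supported in $[0,1/3]$, with $\int_Ib=1$. For a set $E'\subset(r_0,2r_0)$, put
\[
 E=\{x:|x|\in E'\},\qquad U=B_{2r_0}\setminus E,\qquad n_0(x,a)=\mathbf 1_U(x)b(a)+\tfrac12\mathbf 1_E(x)b(1-a).
\]
On $U$ we have $\rho_j^{\rm in}\le1$ and $\rho_j^{\rm in}\to1$. On $E$ we have $\rho_j^{\rm in}\to1/2$. So Assumption \ref{ass:data} holds. By \eqref{energy},
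\begin{equation}\label{expbound}
 \int p_j(t)\dd x\le Ce^{\gamma_jG_*t},
\end{equation}
with $C$ independent of $E'$. Let $J_j(y,t)$ be the Jacobian along the characteristic starting at $y$. Since $K$ is smooth, $\log J_j$ is Lipschitz in $y$ on $[0,T]$, with a constant $C_j$ independent of $E'$.

For each $l\ge1$ only finitely many $j$ satisfy $2^l\le k_j<2^{l+1}$. Divide $(r_0,2r_0)$ into equal intervals whose length $h_l$ is at most $1/(k_jC_j)$ for all these $j$. From each interval remove a subinterval of relative length $2^{-l-1}$. Let $E'$ be what remains after doing this for every $l$. Then $|E'|\ge r_0/2$.

\emph{Step 2: cells starting in $E$ stay unsaturated.}
Let $2^l\le k_j<2^{l+1}$. The set $U$ occupies a fraction at least $c/k_j$ of every ball of radius $2h_l$ centered in $B_{2r_0}$. On such a ball, $J_j^{1-\gamma_j}$ varies by a bounded factor. By \eqref{char},
\[
 \int p_j(t)\dd x\ge e^{-\gamma_jG_*t}\int_U(\rho_j^{\rm in})^{\gamma_j}J_j^{1-\gamma_j}\dd y .
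\]
Together with \eqref{expbound}, this gives
\[
 \int_{B_{2r_0}}J_j^{1-\gamma_j}\dd y\le Ck_j\int_UJ_j^{1-\gamma_j}\dd y\le Ck_j(1+o(1))^{\gamma_j}e^{2\gamma_jG_*t}.
\]
By Chebyshev's inequality, $J_j^{-1}\le\frac{11}{10}e^{2G_*t}$ outside a subset of $B_{2r_0}$ whose measure tends to zero uniformly in $t$. For the remaining starting points in $E$, the density at time $t$ is at most $(\frac{11}{20}+o(1))e^{3G_*t}$. This is at most $3/4$ if $t\le t_*$, for a small $t_*\in(0,T)$.

Suppose that a subsequence converges to a weak solution $(n,p)$ as in the statement. Put $m_j=\int_{1/2}^1u_j\dd a$ and $m=\int_{1/2}^1n\dd a$. For large $j$, $m_j$ is the density of the cells starting in $E$. We have just shown that $\iint_{Q_{t_*}}m_j\mathbf 1_{\{\rho_j>3/4\}}\to0$. On $\{\rho_j\le3/4\}$ we have $m_j\le3(1-\tilde\rho_j)$. The nonnegative functions $p_j$ are locally bounded in $L^1$, so $\tilde\rho_j\rightharpoonup\rho$ by \eqref{graph}. Hence $m\le3(1-\rho)$ on $Q_{t_*}$.

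It follows that $mp=0$ and $m\nabla p=0$ there. Then \eqref{HS} gives $\partial_tm\ge-G_*m$, so $m>0$ on $E\times(0,t_*)$. Therefore
\begin{equation}\label{pzero}
 p=0\quad\text{and}\quad\nabla p=0\qquad\text{almost everywhere on }E\times(0,t_*).
\end{equation}

\emph{Step 3: contradiction.}
Let $r_1=\operatorname{ess\,inf}E'$ and $R=\int_InG(p,a)\dd a$. By \eqref{pzero}, $p$ has zero trace on $\partial B_{r_1}$ for almost every $t<t_*$. Put $\psi=G_*(r_1^2-|x|^2)/(2d)$, and apply Lemma \ref{lem:orth} on $Q_{t_*}$ with $\zeta=(p-\psi)_+\mathbf 1_{B_{r_1}}$. Since $\rho\nabla p=\nabla p$,
\[
 \iint_{Q_{t_*}}\nabla p\cdot\nabla\zeta\le G_*\iint_{Q_{t_*}}\zeta=\iint_{Q_{t_*}}\nabla\psi\cdot\nabla\zeta .
\]
Thus $\zeta=0$. So $p\le q_0$ and $R\ge g_0\rho$ on $B_{r_1}\times(0,t_*)$.

Test the equation for $\rho$ with the Lipschitz function
\[
 x\mapsto\frac{|E'\cap(|x|,r_1+\delta)|}{|E'\cap(r_1,r_1+\delta)|}.
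\]
Its gradient vanishes almost everywhere outside $E$, so the flux term is zero by \eqref{pzero}. Letting $\delta\to0$ gives, for almost every $t<t_*$,
\[
 \int_{B_{r_1}}\rho(t)\dd x\ge|B_{r_1}|+g_0\int_0^t\int_{B_{r_1}}\rho\dd x\dd s .
\]
This is incompatible with $\rho\le1$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:unstable}}
We use the passage from linear to nonlinear instability of Guo and Strauss \cite{GS}. Let $\lambda=\max_\xi(-\gamma|\xi|^2\widehat K(\xi))>0$, attained at $\xi_0$. Take smooth compactly supported functions $0\le\bar p,\zeta\le1$, with $\zeta\not\equiv0$ and $\bar p=1$ on the support of $\zeta$. Choose data independent of the phenotype such that
\[
 p_j^{\rm in}=\bar p+\sqrt\eps\,\zeta\cos(\xi_0\cdot x/\eps).
\]
In the variables $y=x/\eps$ and $s=t/\eps^2$, the pressure solves
\[
 \partial_sp=\nabla p\cdot\nabla K*p+\gamma p\,\Delta K*p .
\]
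Write $p=\bar p(\eps y)+\pi$ and $\mathcal L=\gamma\bar p(\eps y)\Delta K*$. All norms below are supremum norms in $y$.

If the coefficient $\bar p$ is replaced by a constant in $[0,1]$, the Fourier transform shows that the semigroup has norm at most $C(1+s)^{d+1}e^{\lambda s}$ on $L^\infty$. Fix $s_0$ for which this is at most $\frac12e^{3\lambda s_0/2}$. In the power series of $e^{s_0\mathcal L}$, freezing the coefficient at the point of evaluation costs $O(\eps)$. Hence $\|e^{s\mathcal L}\|\le Ce^{3\lambda s/2}$ for all $s\ge0$ and small $\eps$.

Put $\alpha(s)=\sqrt\eps e^{\lambda s}$ and $\pi^0=\alpha\zeta(\eps y)\cos(\xi_0\cdot y)$. Note that $\eps\le\alpha^2$. Let $\theta>0$ be small, and consider the times up to which $\|\pi\|\le2\alpha\le2\theta$. Differentiating the equation and following characteristics gives
\[
 \frac{\mathrm d}{\mathrm ds}\|\nabla p\|\le C\theta\|\nabla p\|+C\alpha .
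\]
So $\|\nabla p\|\le C\alpha$, provided that $C\theta\le\lambda/2$. Consequently $(\partial_s-\mathcal L)(\pi-\pi^0)=O(\alpha^2)$, and Duhamel's formula gives $\|\pi-\pi^0\|\le C\alpha^2$. For small $\theta$ this improves the assumed bound. The solution therefore exists and satisfies these estimates until $\alpha=\theta$.

During the last unit of rescaled time before that moment,
\[
 \nabla_yK*p=-\alpha\widehat K(\xi_0)\,\xi_0\,\zeta(\eps y)\sin(\xi_0\cdot y)+O(\theta^2),\qquad e^{-\lambda}\theta\le\alpha\le\theta .
\]
In the original variables, this shows that $\iint_{Q_{t_j}}|\nabla W_j|^2\ge c\theta^2$ for times $t_j=O(\eps_j^2|\log\eps_j|)\to0$. No subsequence of $\nabla W_j$ can then converge in $L^2(Q_T)$.\qed

\end{document}
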